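\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\msp}{\mathfrak{sp}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Zhu's algebra, the $C_2$-algebra and the Cayley transform]
{Zhu's algebra, the $C_2$-algebra and the Cayley transform in the symplectic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
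Feigin and Littelmann showed that in type ${\tt C}_m$ the dimensions of Zhu's
algebra and of the $C_2$-algebra agree at every non-negative integer level, and
they found the graded character of the $C_2$-algebra. We give short elementary
proofs of both results. The dimensions are compared by an explicit map between
the dual spaces, given by the Cayley transform.
\end{abstract}

\maketitle

\section*{Introduction}
The purpose of this paper is to give a simple proof of the theorem of Feigin and
Littelmann \cite{FL} on the symplectic WZW models. We begin with the background.

Zhu \cite{Z} attached two algebras to a vertex operator algebra: an associative
one, which governs the irreducible modules, and a graded commutative one, the
$C_2$-algebra. For the WZW model of a simple complex Lie algebra $\g$ at an
integer level $k\ge 0$ they are
\[
A(\g;k)=\U(\g)/\langle e_\theta^{k+1}\rangle,\qquad
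A_{[2]}(\g;k)=S(\g)/\langle \U(\g)\circ e_\theta^{k+1}\rangle
\]
(see \cite{FZ}, \cite{GG}). Here $e_\theta$ is a highest root vector, $\circ$ is
the adjoint action, and the brackets denote two-sided ideals. As in \cite{FL}, we
work only with these presentations.

One always has $\dim A(\g;k)\le\dim A_{[2]}(\g;k)$, and the inequality is strict
for $E_8$ at level one \cite{GG}. For $\msl_n$, equality and a formula for the
graded character were conjectured by Gaberdiel and Gannon \cite{GG} and
established in \cite{FFL}. The symplectic result is the following, where
$\VV(\mu)$ is the irreducible $GL_{2m}$-module of highest weight $\mu$.

\begin{thm}[\cite{FL}]\label{main}
Let $m\ge 1$ and $k\ge 0$.
\begin{enumerate}
\item $\dim A_{[2]}(\msp_{2m};k)=\dim A(\msp_{2m};k)$.
\item The degree $j$ component of $A_{[2]}(\msp_{2m};k)$ is the restriction to
$Sp_{2m}$ of $\bigoplus_\la\VV(2\la)$, where $\la$ runs over the partitions of
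$j$ with at most $2m$ parts and with $\la_1\le k$.
\end{enumerate}
\end{thm}

The proof in \cite{FL} realizes the $C_2$-algebra as an irreducible module for
$Sp_{4m}$ and decomposes this module under $GL_{2m}$ and under
$Sp_{2m}\times Sp_{2m}$. The first decomposition is taken from tables of
multiplicity free restrictions. The second uses spherical varieties, the local
structure theorem, Luna's slice theorem and a computation of a ring of
covariants. Part (1) then follows by comparison with the Frenkel--Zhu
decomposition of $A(\g;k)$. There is now a second route to (1). Song and Zeng
\cite{SZ} proved that the $C_2$-algebra of a classically free vertex algebra is
the associated graded of Zhu's algebra, and Linshaw and Song \cite{LS} had
deduced the classical freeness of the symplectic WZW models from their standard
monomial theory for arc spaces.

Our approach is to compare the dual spaces directly. The dual of the
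$C_2$-algebra is the space $\cP_k$ of polynomials on $\msp_{2m}$ which have
degree at most $k$ in every rank one direction. To $f\in\cP_k$ we attach the
function
\[
F(g)=\det(1+g)^k\,f\Big(\frac{g-1}{g+1}\Big),\qquad g\in Sp_{2m}.
\]
A short matrix calculation shows that $F$ has degree at most $k$ along every
coset of a one-parameter group of transvections. This means that its Taylor
series at the identity is a linear form on Zhu's algebra, and (1) follows.
Neither algebra has to be decomposed, and neither dimension has to be computed.
For (2) it is enough to see which products of leading principal minors lie in
$\cP_k$. Both proofs use only linear algebra and basic Lie theory.

Several ingredients are known. The action of $GL_{2m}$ on the $C_2$-algebra was
observed in \cite{FL}. Lemma \ref{hw} is classical (see \cite[\S 5.7]{GW}), and
(2) can also be read off from Abeasis' description \cite{A} of the invariant
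ideals in $S(S^2\C^n)$. The Cayley transform is the transition map between two
open subsets of the Lagrangian Grassmannian used in \cite{FL}; this is familiar
from the doubling method of Piatetski-Shapiro and Rallis, see \cite[\S 6]{JLZ}.
Forms of a given degree on this Grassmannian are characterized by differential
equations in \cite[\S 5]{GMM}, which is close in spirit to the definition of
$\cP_k$. What we add is the observation that $f\mapsto F$ carries the equations
for the dual of one algebra to those for the dual of the other. No result of the
papers just named is used in our proofs.

Here is the plan of the paper.\\
In Section $1$ we fix the notation and write down generators of the two ideals.\\
In Section $2$ we identify the dual of the $C_2$-algebra with $\cP_k$.\\
In Section $3$ we prove part (2) and bring it to the form given in \cite{FL}.\\
In Section $4$, which does not depend on Section $3$, we prove part (1).

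\section{The two algebras and their relations}
\subsection{Notation}
Put $n=2m$ and equip $V=\C^n$ with a symplectic form $\Omega(x,y)=x^\top Jy$.
For $B\in\End V$ define $B^*$ by $\Omega(x,By)=\Omega(B^*x,y)$. From now on
\[
G=Sp_{2m}=\{g\mid g^*=g^{-1}\},\qquad \g=\msp_{2m}=\{X\mid X^*=-X\}.
\]
We fix $k\ge 0$ and abbreviate the two algebras to
\[
A=\U(\g)/I_U,\qquad A_{[2]}=S(\g)/I_S=\bigoplus_{j\ge 0}A^j_{[2]}.
\]

For $v\in V$ define $e_v\in\g$ by
\[
e_v(x)=\Omega(v,x)\,v .
\]
Since $\Omega(v,v)=0$, we have $\exp(te_v)=1+te_v$. Moreover
$ge_vg^{-1}=e_{gv}$ for $g\in G$. The map $Y\mapsto YJ$ identifies the symmetric
$n\times n$ matrices with $\g$ and sends $vv^\top$ to $e_v$. In particular, the
$e_v$ span $\g$.

\subsection{The relations}
In the next lemma, powers are taken in $S(\g)$ and in $\U(\g)$ respectively.

\begin{lem}\label{gen}
The elements $e_v^{k+1}$, $v\in V$, generate $I_S$ as an ideal and $I_U$ as a
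left ideal.
\end{lem}
\begin{proof}
The root $\theta$ is twice the highest weight of $V$, so $e_\theta=e_{v_0}$ for a
highest weight vector $v_0$. The group $G$ is connected and transitive on
$V\setminus\{0\}$. Hence, in either algebra, $W=\U(\g)\circ e_\theta^{k+1}$ is
the span of the $e_v^{k+1}$. This settles the case of $I_S$. In $\U(\g)$ we have
$e_\theta^{k+1}\in W\subset I_U$, and the left ideal $\U(\g)W$ is two-sided
because $[\g,W]\subset W$. So it equals $I_U$.
\end{proof}

Give $A$ the filtration induced by the degree filtration of $\U(\g)$. The natural
surjection $S(\g)\to\gr A$ kills every $e_v^{k+1}$, so it induces a
$\g$-equivariant surjection of graded algebras
\begin{equation}\label{eta}
A_{[2]}\longrightarrow\gr A .
\end{equation}
The commutative algebra $A_{[2]}$ is generated by finitely many of the nilpotent
elements $e_v$. Therefore
\begin{equation}\label{easy}
\dim A\le\dim A_{[2]}<\infty .
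\end{equation}

\section{Polynomials on $\msp_{2m}$ and the $C_2$-algebra}
Let $\cP_k$ be the space of polynomials $f\in\C[\g]$ such that
\[
\deg_t f(X+te_v)\le k\qquad\text{for all } X\in\g,\ v\in V,
\]
and let $\cP_k^j$ consist of those which are homogeneous of degree $j$. An
element $p\in S(\g)$ defines a differential operator $\partial_p$ on $\g$ with
constant coefficients. The pairing $(p,f)=(\partial_pf)(0)$ between $S(\g)$ and
$\C[\g]$ is perfect in each degree, and different degrees are orthogonal.

\begin{lem}\label{dual}
The space $\cP_k$ is the orthogonal complement of $I_S$. Consequently
$\cP_k=\bigoplus_j\cP_k^j$, and $\cP^j_k$ is dual to $A^j_{[2]}$.
\end{lem}
\begin{proof}
By Lemma \ref{gen}, $f$ is orthogonal to $I_S$ if and only if, for each $v$, the
polynomial $\partial_{e_v}^{k+1}f$ vanishes at $0$ together with all its
derivatives. This says that $\partial_{e_v}^{k+1}f=0$ for each $v$, that is,
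$f\in\cP_k$. The rest follows because $I_S$ is homogeneous.
\end{proof}

\section{Principal minors and the graded character}
In this section we regard $\g$ as the space of symmetric matrices. The adjoint
action of $G$ is then the restriction of the action $Y\mapsto hYh^\top$ of
$GL_n$. This action permutes the matrices $vv^\top$, so $GL_n$ acts on
$A^j_{[2]}$. For the same reason the action $(hf)(Y)=f(h^\top Yh)$ on $\C[\g]$
preserves $\cP_k^j$. We have $(hp,f)=(p,hf)$ for diagonal $h$, so by Lemma
\ref{dual} the two modules have the same character. Thus
\begin{equation}\label{same}
A^j_{[2]}\simeq\cP^j_k\qquad\text{as $GL_n$-modules.}
\end{equation}

Let $\Delta_i(Y)$ be the upper left $i\times i$ minor of $Y$. For a partition
$\la=(\la_1,\dots,\la_n)$ put $\la_{n+1}=0$ and
\[
\Delta^\la=\prod_{i=1}^n\Delta_i^{\la_i-\la_{i+1}} .
\]
This polynomial is homogeneous of degree $|\la|=\sum_i\la_i$.

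\begin{lem}\label{hw}
Up to scalars, the highest weight vectors of the $GL_n$-module $\C[\g]$ are the
polynomials $\Delta^\la$. The weight of $\Delta^\la$ is $2\la$.
\end{lem}
\begin{proof}
Let $b$ denote an invertible upper triangular matrix. Since
$\Delta_i(b^\top Yb)=(b_{11}\cdots b_{ii})^2\Delta_i(Y)$, the polynomial
$\Delta^\la$ is a highest weight vector of weight $2\la$. Conversely, a highest
weight vector $f$ of weight $\mu=(\mu_1\ge\dots\ge\mu_n)$ satisfies
\[
f(b^\top b)=b_{11}^{\mu_1}\cdots b_{nn}^{\mu_n}\,f(1).
\]
By Gaussian elimination, every symmetric matrix with all $\Delta_i\ne0$ has the
form $b^\top b$. These matrices are dense, so $f(1)\ne0$ and $\mu$ determines $f$
up to a scalar. For diagonal $b$ the left hand side is a polynomial in the
$b_{ii}^2$. Hence the $\mu_i$ are even and non-negative, and $\mu=2\la$ for a
partition $\la$.
\end{proof}

\begin{thm}\label{character}
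There is an isomorphism of $GL_{2m}$-modules
\[
A^j_{[2]}(\msp_{2m};k)\simeq
\bigoplus_{\substack{k\ge\la_1\ge\dots\ge\la_{2m}\ge0\\ |\la|=j}}\VV(2\la).
\]
\end{thm}
\begin{proof}
By \eqref{same}, complete reducibility and Lemma \ref{hw}, we must show that
$\Delta^\la\in\cP_k$ if and only if $\la_1\le k$. As $vv^\top$ has rank at most
one, each minor of $Y+tvv^\top$ has degree at most one in $t$. The polynomial
$\Delta^\la$ is a product of $\la_1$ minors, so
$\deg_t\Delta^\la(Y+tvv^\top)\le\la_1$. The bound is attained for $Y=1$ and
$v=(1,0,\dots,0)^\top$, where the value is $(1+t)^{\la_1}$.
\end{proof}

This proves Theorem \ref{main}(2). In terms of Schur polynomials, the graded
$Sp_{2m}$-character is
\[
\sum_{j\ge0}q^j\chara A^j_{[2]}
=\sum_{k\ge\la_1\ge\dots\ge\la_{2m}\ge0}q^{|\la|}\,
s_{2\la}(x_1,\dots,x_m,x_1^{-1},\dots,x_m^{-1}).
\]

In \cite[Theorem 3.4]{FL} the sum is indexed differently and is expanded by the
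restriction rule of Littlewood and Koike--Terada \cite{KT}. This rule states
that, for a partition $\rho$ with at most $2m$ parts,
\begin{equation}\label{KT}
\chara\res^{GL_{2m}}_{Sp_{2m}}\VV(\rho)
=\sum_{\mu,\nu}N^\rho_{\mu,(2\nu)'}\,\chi_\mu .
\end{equation}
Here $\mu$ and $\nu$ run over all partitions, the prime denotes the conjugate
partition, $N$ is the Littlewood--Richardson coefficient, and $\chi_\mu$ is the
universal symplectic character specialized to $Sp_{2m}$. If $\mu$ has at most $m$
parts, then $\chi_\mu$ is the character of the irreducible module $V(\mu)$.
Otherwise it is zero or an irreducible character up to sign, as prescribed in
\cite[\S2.4]{KT}. For completeness we derive this version of the formula. Let
$\om_i$ be the fundamental weights of $GL_{2m}$.

\begin{cor}
One has
\[
\chara A^j_{[2]}(\msp_{2m};k)
=\sum_{a}\chara\res^{GL_{2m}}_{Sp_{2m}}\VV(\rho_a)
=\sum_{a}\sum_{\mu,\nu}N^{\rho_a}_{\mu,(2\nu)'}\,\chi_\mu ,
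\]
where $a$ runs over the tuples $(a_1,\dots,a_{2m})$ of non-negative integers with
$\sum a_i\le k$ and $\sum ia_i+j=2mk$, and
$\rho_a=2(a_1\om_1+\dots+a_{2m-1}\om_{2m-1})$.
\end{cor}
\begin{proof}
Put $\la_0=k$ and $a_i=\la_{n-i}-\la_{n+1-i}$ for $1\le i\le n$. Then
$\sum a_i=k-\la_n$ and $\sum ia_i=nk-|\la|$, so $\la\mapsto a$ is a bijection
from the partitions in Theorem \ref{character} to the tuples above. The dual of
$\VV(2\la)$ has highest weight
$(-2\la_n,\dots,-2\la_1)=\rho_a+2(a_n-k)\om_n$. The determinant is trivial on
$Sp_{2m}$, and all finite-dimensional $Sp_{2m}$-modules are self-dual. Hence
$\VV(2\la)$ and $\VV(\rho_a)$ have the same restriction. This gives the first
equality, and \eqref{KT} gives the second.
\end{proof}

\section{The Cayley transform and the comparison of dimensions}
\begin{thm}\label{dimension}
One has $\dim A_{[2]}(\msp_{2m};k)=\dim A(\msp_{2m};k)$.
\end{thm}

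\noindent{\it Proof.}
In view of \eqref{easy} and Lemma \ref{dual}, it suffices to construct an
injective linear map from $\cP_k$ to the dual space of $A$.

\medskip
{\it Step 1: the Cayley transform.}
On the open set $G^\circ=\{g\in G\mid\det(1+g)\ne0\}$ define
\[
c(g)=(g-1)(g+1)^{-1}=1-2(1+g)^{-1}.
\]
Since $c(g)^*=c(g^{-1})=-c(g)$, the map $c$ takes values in $\g$. We have
$c(1)=0$, and the differential of $c$ at $1$ is $X\mapsto X/2$. So $c$ is a local
analytic isomorphism at $1$.

\begin{lem}\label{cayley}
Let $g\in G^\circ$ and $v\in V$. Put $g_t=g\exp(te_v)$, $w=(1+g)^{-1}gv$ and
$\gamma=\Omega(v,w)$. Then, whenever $1+\gamma t\ne0$,
\[
\det(1+g_t)=(1+\gamma t)\det(1+g),\qquad
c(g_t)=c(g)+\frac{2t}{1+\gamma t}\,e_w .
\]
\end{lem}
\begin{proof}
We have $1+g_t=1+g+tge_v=(1+g)(1+tR)$, where $R(x)=\Omega(v,x)w$. The operator
$R$ has rank at most one and trace $\gamma$, so $R^2=\gamma R$ and
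\[
\det(1+tR)=1+\gamma t,\qquad (1+tR)^{-1}=1-\frac{t}{1+\gamma t}\,R .
\]
This gives the first formula, and also
\[
c(g_t)=1-2(1+tR)^{-1}(1+g)^{-1}=c(g)+\frac{2t}{1+\gamma t}\,R(1+g)^{-1}.
\]
The adjoint of $(1+g)^{-1}$ is $(1+g^{-1})^{-1}=(1+g)^{-1}g$. Hence
$\Omega(v,(1+g)^{-1}x)=\Omega(w,x)$ for all $x$, that is, $R(1+g)^{-1}=e_w$.
\end{proof}

{\it Step 2: the map.}
The algebra $\U(\g)$ acts on the holomorphic functions on $G^\circ$ by left
invariant differential operators, with
\[
(X^rF)(g)=\frac{d^r}{dt^r}\Big|_{t=0}F(g\exp tX),\qquad X\in\g,\ r\ge0.
\]
Given $f\in\cP_k$, put
\[
F(g)=\det(1+g)^k f(c(g)).
\]
Let $g$, $v$, $w$ and $\gamma$ be as in Lemma \ref{cayley}. By the definition of
$\cP_k$ we can write $f(c(g)+se_w)=\sum_{i=0}^k\beta_is^i$ with $\beta_i\in\C$.
The lemma gives, for small $t$,
\[
F(g\exp te_v)=\det(1+g)^k\sum_{i=0}^k\beta_i\,(2t)^i(1+\gamma t)^{k-i}.
\]
This is a polynomial in $t$ of degree at most $k$. Hence $e_v^{k+1}F=0$ on
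$G^\circ$ for all $v$, and $I_UF=0$ by Lemma \ref{gen}. So
\[
\ell_f(u)=(uF)(1),\qquad u\in\U(\g),
\]
defines a linear form on $A=\U(\g)/I_U$, which depends linearly on $f$.

\medskip
{\it Step 3: injectivity.}
For $X\in\g$ near $0$, Taylor's formula reads
$F(\exp X)=\sum_{r\ge0}\ell_f(X^r)/r!$. If $\ell_f=0$, then $F$, and with it
$f\circ c$, vanishes near $1$. By Step 1 the polynomial $f$ vanishes near $0$, so
$f=0$. This proves the theorem.
\qed

\begin{cor}
The map \eqref{eta} is an isomorphism of graded algebras. In particular,
$A_{[2]}(\msp_{2m};k)\simeq A(\msp_{2m};k)$ as $\msp_{2m}$-modules.
\end{cor}
\begin{proof}
The map is a surjection between spaces of the same finite dimension, and
$\gr A\simeq A$ as $\g$-modules by complete reducibility.
\end{proof}

\begin{rem}
For $m=k=1$ the space $\cP_1$ is spanned by $1$, the entries of $X$ and $\det X$.
The corresponding functions $F$ on $SL_2$ are $2+\tr g$, the entries of
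$g-g^{-1}$ and $2-\tr g$. They span the matrix coefficients of the trivial and of
the two-dimensional representation.
\end{rem}

\begin{rem}
Both proofs depend on the fact that every non-zero $e_w$ is conjugate to
$e_\theta$. In an orthogonal Lie algebra the conjugates of $e_\theta$ are the
bivectors $u\wedge v$ of totally isotropic planes, and the operator $(1+g)^{-1}g$
of Lemma \ref{cayley} need not preserve isotropy. So our argument does not give
the equality of dimensions conjectured in \cite{FL} for the orthogonal algebras.
\end{rem}

\begin{thebibliography}{GMM}

\bibitem[A]{A}
S.~Abeasis, \emph{Gli ideali $GL(V)$-invarianti in $S(S^2V)$},
Rend. Mat. (6) \textbf{13} (1980), 235--262.

\bibitem[FFL]{FFL}
B.~Feigin, E.~Feigin and P.~Littelmann,
\emph{Zhu's algebras, $C_2$-algebras and abelian radicals}, arXiv:0907.3962.

\bibitem[FL]{FL}
E.~Feigin and P.~Littelmann,
\emph{Zhu's algebra and the $C_2$-algebra in the symplectic and the orthogonal
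cases}, arXiv:0911.2957.

\bibitem[FZ]{FZ}
I.~Frenkel and Y.~Zhu,
\emph{Vertex operator algebras associated to representations of affine and
Virasoro algebras}, Duke Math. J. \textbf{66} (1992), 123--168.

\bibitem[GG]{GG}
M.~Gaberdiel and T.~Gannon,
\emph{Zhu's algebra, the $C_2$ algebra, and twisted modules},
in: Vertex operator algebras and related areas, Contemp. Math. \textbf{497},
Amer. Math. Soc., 2009, 65--78.

\bibitem[GW]{GW}
R.~Goodman and N.~Wallach, \emph{Symmetry, representations, and invariants},
Graduate Texts in Mathematics \textbf{255}, Springer, 2009.

\bibitem[GMM]{GMM}
J.~Gutt, G.~Manno and G.~Moreno,
\emph{Completely exceptional $2^{\mathrm{nd}}$ order PDEs via conformal geometry
and BGG resolution}, arXiv:1604.08361.

\bibitem[JLZ]{JLZ}
D.~Jiang, Z.~Luo and L.~Zhang,
\emph{Harmonic analysis and gamma functions on symplectic groups},
arXiv:2006.08126.

\bibitem[KT]{KT}
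K.~Koike and I.~Terada,
\emph{Young-diagrammatic methods for the representation theory of the classical
groups of type $B_n$, $C_n$, $D_n$}, J. Algebra \textbf{107} (1987), 466--511.

\bibitem[LS]{LS}
A.~Linshaw and B.~Song, \emph{Cosets of free field algebras via arc spaces},
arXiv:2109.09050.

\bibitem[SZ]{SZ}
B.~Song and X.~Zeng,
\emph{Zhu's algebra and the $C_2$-algebra of a classically free vertex operator
algebra}, arXiv:2606.14407.

\bibitem[Z]{Z}
Y.~Zhu, \emph{Modular invariance of characters of vertex operator algebras},
J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

\end{thebibliography}

\end{document}
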